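\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\galg}{\mathfrak{g}}
\newcommand{\rvec}{\mathbf{r}}
\newcommand{\ui}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\LARGE\bf The spin-statistics relation from\\[2mm]
a minimal set of constraints}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spin-statistics relation is derived from general postulates within the nonrelativistic scheme of Berry and Robbins, in which wavefunctions are single-valued on the configuration space of identical particles. The spin states at each configuration are taken to be those states of a fixed system which satisfy a set of commuting constraints, invariant under rotations of the spins. No exchange group or representation is specified. It is shown that $n$ particles require at least $n-1$ constraints, and that every model with exactly $n-1$ has the exchange sign $(-1)^{2s}$. Two independent forms of this theorem are proved. In the first the fixed system is a graded algebra of quantum states; in the second it is an arbitrary compact prequantised phase space. When the phase space is K\"ahler, the construction of Berry and Robbins is shown to be the only minimal one, so that $SU(2n)$ and its completely symmetric representations appear as consequences. Examples show that the relation can fail if further constraints are allowed or if the postulates are weakened.
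\end{abstract}

\section{Introduction}\label{sec:intro}

Identical particles of spin $s$ are bosons when $2s$ is even and fermions when $2s$ is odd. In relativistic field theory this is a theorem. In nonrelativistic quantum mechanics it is an independent assumption, and the theory remains consistent if it is reversed. A nonrelativistic derivation must therefore begin from additional postulates. Its interest lies in how general these are, and in how little they appear to say about statistics.

Berry and Robbins \cite{BR} (hereafter BR) proposed that a wavefunction should take the same value at permuted configurations. The spin states must then move with the particles, inside some larger space, so that an exchange of positions brings about an exchange of spins. The accompanying sign is a geometric phase. BR built a transported spin basis from Schwinger's oscillators and found the sign $(-1)^{2s}$. For general $n$ their construction needs an equivariant map from configuration space to a flag manifold, which was supplied by Atiyah \cite{Atiyah}.

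Single-valuedness alone does not fix the sign, for there are other transported bases which give the wrong one \cite{BR2}. Harrison and Robbins \cite{HR} placed the construction of BR in a family indexed by the irreducible representations of $SU(2n)$. The completely symmetric representations give the correct relation, but the others typically admit several kinds of statistics. They left open the problem of deriving the relation in this scheme from general principles, and observed that the group $SU(2n)$ itself lacked a clear motivation. Later work has clarified the geometry of the scheme \cite{PPRS,Reyes} without supplying such principles. Derivations of other kinds appeal to solitons \cite{FR} or to antiparticles \cite{Bal}; see \cite{DS} for a survey. Anastopoulos \cite{Ana} uses geometric quantisation, as we do in Section~\ref{sec:classical}, but with a different postulate, which prescribes the paths in phase space along which an exchange is performed.

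Here we give a derivation within the scheme of BR. The idea is to select the spin states from the larger space by constraints, and to ask that there be as few constraints as possible. The postulates are set out in Section~\ref{sec:models}, in a quantum and a classical form. They require that the constraints depend only on the unordered positions of the particles, that they commute with rotations of the spins, and that what survives them is precisely a system of $n$ spins. Neither a flat connection nor an exchange group is assumed.

Quantum models are treated in Section~\ref{sec:quantum}. We show that at least $n-1$ constraints are needed, and that with $n-1$ the induced connection is flat and the spin-statistics relation holds, for all $n$ and $s$ (Theorem~\ref{thm:quantum}). The proof identifies exchanges with Weyl reflections and calculates their action from a Casimir operator. In Section~\ref{sec:classical} the same bound and the same sign are obtained for classical models, by a topological argument which involves only one value of $s$ and no complex structure (Theorem~\ref{thm:classical}). We then show that a minimal K\"ahler model is necessarily that of BR (Theorem~\ref{thm:unique}). Section~\ref{sec:examples} contains examples which test the hypotheses, and Section~\ref{sec:discussion} a discussion.

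Throughout, $n\ge2$ and $k=2s$. We write $C_n$ for the space of $n$-tuples $R=(\rvec_1,\ldots,\rvec_n)$ of distinct points of $\Rr^3$; it is connected and simply connected. A permutation $\sigma\in S_n$ acts on an $n$-tuple by moving the $j$th entry to position $\sigma(j)$.

\section{Constraint description of $n$ identical spins}\label{sec:models}

We first recall how statistics is encoded in a transported basis. The two sets of postulates are given in Sections~\ref{sec:qmodels} and~\ref{sec:cmodels}, and a consequence common to both in Section~\ref{sec:transport}.

\subsection{Transported bases and statistics}\label{sec:bases}

Let $B_k$ be the space of polynomials in $n$ spinors $z_1,\ldots,z_n\in\Cc^2$ which are homogeneous of degree $k$ in each. This is the state space of $n$ spins $s=k/2$. The group $S_n$ permutes the spinors, and $SU(2)$ will always act by rotating them all together.

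Suppose we have a vector bundle $E$ over $C_n$ with $E_{\sigma R}=E_R$, and isomorphisms $\iota_R:B_k\to E_R$ which are given only up to a scalar factor. They determine the individual spin operators on $E_R$ and nothing more. We suppose that $\iota_R$ can be chosen smoothly near each point, and that $\iota_{\sigma R}\,\sigma$ is proportional to $\iota_R$. A \emph{transported basis} is a smooth choice $U_R$ of $\iota_R$, over the whole of $C_n$, such that
\begin{equation}\label{eq:exchange}
U_{\sigma R}\,\sigma=\epsilon(\sigma)\,U_R ,
\end{equation}
where $\epsilon$ is one of the characters $1$ and $\sgn$ of $S_n$. A wavefunction $\Psi(R)=U_R\,\psi(R)$ is then single-valued, $\Psi(\sigma R)=\Psi(R)$, precisely when
\begin{equation}
\psi(\sigma R)=\epsilon(\sigma)\,\sigma\psi(R).
\end{equation}
Thus $\epsilon$ is the statistics, and the spin-statistics relation is the statement $\epsilon=\sgn^{k}$. With the inner product transferred from $B_k$ and the parallel transport $U_{R'}U_R^{-1}$, the bundle $E$ becomes an $n$-spin bundle with statistics $\epsilon$ in the sense of \cite{HR}.

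The statistics does not depend on the choice of basis. Indeed, two transported bases differ by a nowhere vanishing function on $C_n$, which can be written $\exp\phi(R)$. If their characters differed then, for a transposition $\tau$, the difference $\phi(\tau R)-\phi(R)$ would be a constant odd multiple of $\pi\ui$. This is impossible, as it changes sign under $R\mapsto\tau R$.

\subsection{Quantum models}\label{sec:qmodels}

Multiplication of polynomials makes $B=\bigoplus_{k\ge0}B_k$ a graded algebra. Physically, the product $B_k\times B_l\to B_{k+l}$ couples the two spins at each site to their largest resultant. The projective variety of $B$ is
\begin{equation}
P=(\Cc\Pp^1)^n,
\end{equation}
the phase space of $n$ classical spins. By a \emph{rescaling} of $B$ we mean multiplication of each $B_k$ by $c^k$, for some $c\neq0$.

Every graded automorphism of $B$ which commutes with $SU(2)$ is a permutation times a rescaling. For it induces an automorphism of $P$, which is a permutation of the factors combined with M\"obius transformations, and the latter must be trivial since they commute with rotations. An automorphism which is trivial on $P$ is a scalar on $B_1$, and $B_1$ generates $B$.

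A \emph{quantum model} consists of the following data.
\begin{enumerate}
\item[A)] \emph{Composition.} The ambient spaces $V_k$, one for each spin, are hermitian vector spaces which together form a finitely generated commutative graded algebra $A=\bigoplus_{k\ge0}V_k$ without zero divisors, with $V_0=\Cc$. A \emph{symmetry} is a graded automorphism of $A$ which is unitary on each $V_k$.
\item[B)] \emph{Single-valuedness.} To each $R\in C_n$ is assigned a torus $G_R$ of symmetries, depending smoothly on $R$, with $G_{\sigma R}=G_R$. The generators of $G_R$ are the \emph{constraints}, and $m=\dim G_R$ is their number.
\item[C)] \emph{Completeness.} The invariant states are those of $n$ spins. That is, there are isomorphisms of graded algebras $\iota_R:B\to A^{G_R}$, given up to rescaling and locally smooth in $R$, such that $\iota_{\sigma R}\,\sigma$ and $\iota_R$ agree up to rescaling.
\item[D)] \emph{Rotation invariance.} $SU(2)$ acts on $A$ by symmetries, independently of $R$. It commutes with every $G_R$, and every $\iota_R$ is equivariant.
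\end{enumerate}
Smoothness in B) means that, locally in $R$, the $G_R$ are the images of a smooth family of injective homomorphisms from a fixed torus. Since $A$ is finitely generated, its symmetries form a compact Lie group. For each $k$, the spaces $E_R=V_k^{G_R}$ form a bundle of the kind considered in Section~\ref{sec:bases}.

Postulate A) says that ambient states can be compounded as spins can, so that all spins are described by a single scheme. Postulate D) expresses the fact that, without relativity, spins may be rotated while positions are held fixed.

\subsection{Classical models}\label{sec:cmodels}

We now fix $k\ge1$, and give each sphere in $P$ the area $k$. A \emph{classical model} consists of the following data.
\begin{enumerate}
\item[A$'$)] The ambient phase space is a closed connected symplectic manifold $(M,\omega)$, with a hermitian line bundle $L$ carrying a connection of curvature $-2\pi\ui\,\omega$. A \emph{symmetry} is a diffeomorphism of $M$ together with a lift to $L$ which preserves the metric and connection.
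\item[B$'$)] There are tori $G_R$ of symmetries, of dimension $m$, as in B). Their action on $L$ determines moment maps $\mu_R:M\to\galg_R^*$. The constraint surface is $Z_R=\mu_R^{-1}(0)$.
\item[C$'$)] $G_R$ acts freely on $Z_R$. There are symplectomorphisms $\pi_R:Z_R/G_R\to P$, depending smoothly on $R$, with $\pi_{\sigma R}=\sigma\pi_R$.
\item[D$'$)] $SU(2)$ acts by symmetries which commute with every $G_R$, and every $\pi_R$ is equivariant.
\end{enumerate}

The restriction of $L$ to $Z_R$ descends to a line bundle with connection on $P$. As $P$ is simply connected, this is isomorphic to $\mathcal O(k,\ldots,k)$ with its standard connection, uniquely up to a phase. Let $E_R$ consist of the $G_R$-invariant sections of $L$ over $Z_R$ which are holomorphic on $P$. Then $E_{\sigma R}=E_R$, and we have isomorphisms $\iota_R:B_k\to E_R$ as in Section~\ref{sec:bases}.

The statistics can be read off from a single state. Let $o\in P$ be the point at which all spins are up, and let $O_R\subset Z_R$ be the $G_R$-orbit above it. The corresponding polynomial $b_o\in B_k$, the product of the $k$th powers of the first components of the $z_j$, is symmetric and does not vanish at $o$. A choice of $\iota_R$ is therefore equivalent to a choice of nonzero invariant section $\zeta(R)$ of $L$ over $O_R$, namely the restriction of $\iota_Rb_o$. The exchange rule \eqref{eq:exchange} becomes
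\begin{equation}\label{eq:zeta}
\zeta(\sigma R)=\epsilon(\sigma)\,\zeta(R).
\end{equation}

\subsection{Transport of the constraints}\label{sec:transport}

In either kind of model, permutations can be carried out continuously in the ambient space. In the classical case the transport used below is the Hannay connection \cite{Mont}.

\begin{lemma}\label{lem:transport}
Let $K$ be the group of symmetries which commute with $SU(2)$ and are joined to the identity by a piecewise smooth path of such symmetries. The tori $G_R$ are conjugate in $K$. For given $R$ and $\sigma$, there is an element $g_\sigma\in K$ which normalises $G_R$ and has the following property. In a quantum model it acts on $A^{G_R}\cong B$ as $\sigma$ times a rescaling. In a classical model it preserves $Z_R$ and induces on $Z_R/G_R\cong P$ a map isotopic to $\sigma$.
\end{lemma}

\begin{proof}
Take a smooth path $R(t)$. On a short interval, $G_{R(t)}$ is the image of a smooth family of homomorphisms $a_t$ from a fixed torus. The infinitesimal symmetries $c_t(x)=\dot a_t(x)a_t(x)^{-1}$ commute with $SU(2)$ and satisfy
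\[
c_t(xy)=c_t(x)+a_t(x)\,c_t(y)\,a_t(x)^{-1}.
\]
Let $\xi_t$ be the average of $c_t$ over the torus. Averaging over $y$ gives $\dot a_t=\xi_ta_t-a_t\xi_t$. Hence the solution of $\dot g=\xi_tg$, $g(0)=1$, satisfies $a_t=g(t)a_0g(t)^{-1}$. (Classically, $\xi_t$ is a vector field on the compact unit circle bundle of $L$ preserving the connection, so the solution exists and consists of symmetries.) Piecing intervals together, we obtain $g(t)\in K$ conjugating $G_{R(0)}$ to $G_{R(t)}$ along the whole path.

Now let the path run from $R$ to $\sigma^{-1}R$, and let $g_\sigma$ be the final value of $g(t)$. It normalises $G_R$ by single-valuedness. In a quantum model, $\iota_{R(t)}^{-1}\,g(t)\,\iota_R$ is an automorphism of $B$ commuting with $SU(2)$, and by continuity it is a rescaling. In a classical model, $g(t)$ maps $Z_R$ to $Z_{R(t)}$, and $\pi_{R(t)}\,g(t)\,\pi_R^{-1}$ is an isotopy of $P$ starting from the identity. The assertions follow from C) and C$'$) respectively.
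\end{proof}

\section{Spin and statistics for quantum models}\label{sec:quantum}

In this section we prove our first main result.

\begin{theorem}\label{thm:quantum}
Every quantum model has $m\ge n-1$. If $m=n-1$, then for every $k=2s$ the bundle $E_R=V_k^{G_R}$ has a transported basis with
\begin{equation}
\epsilon(\sigma)=\sgn(\sigma)^{2s}.
\end{equation}
This basis is parallel for the connection induced by the inner product on $V_k$, which is therefore flat.
\end{theorem}

\subsection{Permutations and the Weyl group}\label{sec:weyl}

Here $K$ is a compact connected Lie group. Fix a configuration $R_0$, write $G=G_{R_0}$, and identify $A^G$ with $B$. A connected subgroup of $K$ which normalises $G$ acts on $B$ by rescalings. In particular, a maximal torus $T\supset G$ of $K$ acts on $B_k$ with weight $k\chi$, for some weight $\chi$ which vanishes on $G$. Conversely, a vector in $V_k$ of weight $k\chi$ is $G$-invariant. Thus $B_k$ is exactly the weight space of $V_k$ with weight $k\chi$. Since $T$ contains the central circle which multiplies $V_k$ by $e^{\ui k\theta}$, we have $\chi\ne0$.

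Both $T$ and $g_\sigma Tg_\sigma^{-1}$ are maximal tori of the centraliser of $G$, which is connected. After multiplying $g_\sigma$ by an element of this centraliser, which only rescales $B$, we may suppose that $g_\sigma$ normalises $T$. As it preserves $B_1$, it then fixes $\chi$. Let $W_\chi$ be the stabiliser of $\chi$ in the Weyl group of $K$. Any representative of an element of $W_\chi$ preserves $B$, and acts there as a permutation times a rescaling. We therefore have a surjective homomorphism
\begin{equation}\label{eq:onto}
W_\chi\longrightarrow S_n .
\end{equation}
By Chevalley's theorem \cite[\S1.12]{Hum}, $W_\chi$ is the Weyl group of the root system $\Phi$ consisting of the roots of $K$ orthogonal to $\chi$.

For $\alpha\in\Phi$ let $e,f,h$ be the usual generators of the associated $\mathfrak{sl}_2$, with $[e,f]=h$ and $f=e^\dagger$. They act on $A$, and on its field of fractions, as derivations commuting with $SU(2)$. The reflection in $\alpha$ is represented by
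\begin{equation}
w=\exp\bigl(\tfrac{\pi}{2}(e-f)\bigr),\qquad wew^{-1}=-f.
\end{equation}
As $h$ annihilates $B$, the operators $ef$ and $fe$ agree there, and they preserve each $B_k$. We denote their restriction to $B$ by $\Omega$. From the representation theory of $\mathfrak{sl}_2$, $\Omega$ is diagonalisable with eigenvalues of the form $\nu(\nu+1)$, where $\nu$ is a nonnegative integer, and $w$ acts on the corresponding eigenspace as $(-1)^\nu$.

\subsection{The action of a reflection}\label{sec:reflection}

The following lemma is the source of the sign. It holds for any number of constraints.

\begin{lemma}\label{lem:reflection}
Let $\alpha\in\Phi$. Either $w$ acts on $B$ as a rescaling, or there is a transposition $\tau$ such that $w=(-1)^k\tau$ on $B_k$ for every $k$.
\end{lemma}

\begin{proof}
The operator $\Omega$ is of second order, in the sense that
\begin{equation}\label{eq:q}
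q(a,b):=\Omega(ab)-a\,\Omega(b)-b\,\Omega(a)=e(a)f(b)+f(a)e(b)
\end{equation}
is a derivation in each argument. For nonzero $a\in B_1$, both $\Omega$ and $q$ extend to $B[1/a]$ and preserve degrees. The elements of degree zero in $B[1/a]$ are the regular functions on the open set $a\neq0$ in $P$. Hence $q$ defines a holomorphic section of the symmetric square of the tangent bundle of $P$, invariant under $SU(2)$.

Let $u_i$ be the ratio of the components of $z_i$, and $T_i$ the tangent bundle of the $i$th sphere. The sections of $T_i$ carry spin $1$, and those of $T_i^{\otimes2}$ spin $2$, so neither contains an invariant. For $i\ne j$, the sections of $T_i\otimes T_j$ contain just one invariant, $(u_i-u_j)^2\partial_i\otimes\partial_j$. Therefore
\begin{equation}\label{eq:symbol}
q(u_i,u_i)=0,\qquad q(u_i,u_j)=c_{ij}(u_i-u_j)^2
\end{equation}
for some constants $c_{ij}$.

We next show that at most one pair has $c_{ij}\neq0$. Let $I_e$ be the set of indices $i$ with $e(u_i)\ne0$, and define $I_f$ similarly. Since $q(u_i,u_i)=2e(u_i)f(u_i)$ and there are no zero divisors, these sets are disjoint. If $\tau$ is the permutation induced by $w$, then $I_f=\tau(I_e)$. For $i\in I_e$ and $j\in I_f$ we have $q(u_i,u_j)=e(u_i)f(u_j)\neq0$, and $q$ vanishes on all other pairs of coordinates. If there were distinct $i,i'\in I_e$ and distinct $j,j'\in I_f$, we would have
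\[
q(u_i,u_j)\,q(u_{i'},u_{j'})=q(u_i,u_{j'})\,q(u_{i'},u_j)\neq0,
\]
which contradicts \eqref{eq:symbol}. So either both sets are empty, or $I_e=\{i\}$ and $I_f=\{j\}$ with $j=\tau(i)\neq i$.

Let $C_{ij}$ be the square of the total spin of particles $i$ and $j$. On functions on $P$ this spin has the components $u_i\partial_i+u_j\partial_j$, $u_i^2\partial_i+u_j^2\partial_j$ and $-\partial_i-\partial_j$. It follows that the form \eqref{eq:q} associated with $C_{ij}$ takes the value $-(u_i-u_j)^2$ on $(u_i,u_j)$, and vanishes on the other pairs of coordinates. Put $D=\Omega$ in the first case above. In the second put $D=\Omega-cC_{ij}$, where $c=-c_{ij}\ne0$. Then the form $q_D$ associated with $D$ vanishes on pairs of functions on $P$.

We claim that $D$ acts on $B_k$ as a scalar $p(k)$, where $p$ is a polynomial with $p(0)=0$. On functions $\phi$ on $P$, the map $\phi\mapsto D\phi$ is a derivation, and so is an invariant holomorphic vector field. It must therefore vanish. The derivation $\phi\mapsto q_D(a,\phi)/a$ is independent of the nonzero element $a\in B_1$, because the ratio of two such elements is a function on $P$. It too is an invariant holomorphic vector field, and vanishes. Consequently $D(\phi a^k)=\phi D(a^k)$. Thus $D(b)/b$ is the same for all nonzero $b\in B_k$, is regular everywhere on $P$, and is a constant $p(k)$. The identity
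\[
D(a^k)=k\,a^{k-1}D(a)+\tfrac12k(k-1)\,a^{k-2}q_D(a,a)
\]
completes the proof of the claim.

In the first case $\Omega$, and hence $w$, is a scalar on each $B_k$, so $w$ is a rescaling. In the second case, on those states of $B_k$ in which the pair has total spin $l$,
\begin{equation}\label{eq:spectrum}
\Omega=c\,l(l+1)+p(k),\qquad l=0,1,\ldots,k.
\end{equation}
Taking $l=0$ and $l=1$, we see that for every $k\ge1$ there are nonnegative integers $\nu,\nu'$ with $p(k)=\nu(\nu+1)$ and $p(k)+2c=\nu'(\nu'+1)$. Then
\[
(\nu'-\nu)(\nu'+\nu+1)=2c\ne0,
\]
so $\nu$ is bounded independently of $k$. The polynomial $p$ is therefore constant, and so is zero.

It follows that $\Omega$ annihilates, and $w$ fixes, every state in which the pair forms a singlet. In $B_1$ these are the polynomials $\det(z_i,z_j)\,b$, with $b$ multilinear in the remaining spinors. Taking ratios of these, we see that $\tau$ fixes every index other than $i$ and $j$, so that $\tau=(ij)$. But $\tau$ changes the sign of these polynomials, while $w$ does not. Hence $w=-\tau$ on $B_1$, and $w=(-1)^k\tau$ on $B_k$.
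\end{proof}

\subsection{Counting the constraints}\label{sec:count}

Call $\alpha\in\Phi$ \emph{active} if $\Omega\neq0$. The reflection in an inactive root acts trivially on $B$. Choose simple roots for $\Phi$. By \eqref{eq:onto} and Lemma~\ref{lem:reflection}, those simple reflections which induce transpositions generate $S_n$. There are therefore at least $n-1$ of them, and their roots are active.

For a nonzero vector in $V_k$ with weight $\beta$, call $\beta-k\chi$ its reduced weight. Since $A$ has no zero divisors, the reduced weights form a semigroup $\Gamma$. A vector whose reduced weight vanishes on $G$ belongs to $B$, so
\begin{equation}\label{eq:Gamma}
\gamma\in\Gamma,\quad\gamma|_G=0\qquad\Longrightarrow\qquad\gamma=0.
\end{equation}
If $\alpha$ is active there is a homogeneous $b\in B$ with $efb=feb\neq0$, and $eb$ and $fb$ have reduced weights $\pm\alpha$. Thus $\Gamma$ contains the lattice $\Lambda$ spanned by the active simple roots. By \eqref{eq:Gamma}, restriction to $G$ is injective on $\Lambda$. Hence
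\begin{equation}
n-1\le\operatorname{rank}\Lambda\le m,
\end{equation}
which is the first assertion of Theorem~\ref{thm:quantum}.

Suppose now that $m=n-1$. Then there are exactly $n-1$ active simple roots, and each of their reflections acts on $B_k$ as $(-1)^k$ times a transposition. Moreover, $\Lambda$ restricts to a subgroup of finite index in the weight lattice of $G$. Given $\gamma\in\Gamma$, we can therefore find an integer $N>0$ and $\beta\in\Lambda$ such that $N\gamma+\beta$ vanishes on $G$. By \eqref{eq:Gamma}, $N\gamma+\beta=0$. So all reduced weights lie in the real span of $\Lambda$.

Because $K$ acts faithfully, each of its roots is a difference of two weights of some $V_k$. Every root therefore lies in the span of $\Lambda$, and is orthogonal to $\chi$. Thus $\Phi$ is the whole root system of $K$, and its simple roots are just the $n-1$ active ones. The weights of $T$ on $A$ lie in the span of $\chi$ and $\Lambda$, so $\dim T\le n$. The identity component of $\ker\chi$ then has dimension at most $n-1$. It contains $G$, and it also contains the torus generated by the coroots, and both of these have dimension $n-1$. We conclude that \emph{$G$ is a maximal torus of the commutator subgroup $K'$ of $K$}.

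\subsection{The transported basis}

Let $N(G)$ be the normaliser of $G$ in $K'$. It is generated by $G$ and the representatives $w$ of the simple reflections. Every element of $N(G)$ therefore acts on $B_k$ as $\sgn(\tau)^k\tau$ for some $\tau\in S_n$.

By Lemma~\ref{lem:transport}, each $G_R$ is a maximal torus of $K'$, so $R\mapsto G_R$ is a smooth map from $C_n$ to $K'/N(G)$. Since $C_n$ is simply connected, it lifts to a smooth map $R\mapsto g(R)G$ into $K'/G$, with $g(R_0)=1$. As $G$ acts trivially on $B$, the maps
\begin{equation}
U_R=g(R)|_B:\ B\longrightarrow A^{G_R}
\end{equation}
are well defined and smooth. They agree with $\iota_R$ up to rescaling at $R_0$, and so, by continuity, everywhere.

Single-valuedness gives $g(\sigma R)=g(R)y$ with $y\in N(G)$. By C), $y\sigma$ is a rescaling of $B$. Hence $y=\sgn(\sigma)^k\sigma^{-1}$ on $B_k$, and
\begin{equation}
U_{\sigma R}\,\sigma=\sgn(\sigma)^k\,U_R .
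\end{equation}
Finally, the Lie algebra of $G$ annihilates $B_k$, while the root vectors of $K'$ map it into other weight spaces. So $g^{-1}dg$ maps $B_k$ into its orthogonal complement in $V_k$, and the derivative of $U_Rb$ is orthogonal to $E_R$ for each $b\in B_k$. This says that the basis is parallel, and completes the proof of Theorem~\ref{thm:quantum}.\qed

\section{Spin and statistics for classical models}\label{sec:classical}

The classical result is as follows. Since $\dim M=2n+2m$, it concerns the ambient phase spaces of least dimension.

\begin{theorem}\label{thm:classical}
Every classical model has $m\ge n-1$. If $m=n-1$, then it has a transported basis with $\epsilon(\sigma)=\sgn(\sigma)^{2s}$.
\end{theorem}

The proof occupies Sections~\ref{sec:ccount}--\ref{sec:sign}. We first collect the results on Hamiltonian actions that it uses.

\subsection{Preliminaries}\label{sec:prelim}

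Let a torus $G$ act on a closed connected symplectic manifold $M$ with moment map $\mu$. Suppose that $Z=\mu^{-1}(0)$ is nonempty and connected, and choose an inner product on $\galg^*$. Cohomology has rational coefficients unless otherwise stated.
\begin{enumerate}
\item[(i)] The restriction $H^*_G(M)\to H^*_G(Z)$ is surjective \cite[\S5]{Kirwan}.
\item[(ii)] The critical set of $|\mu|^2$ has finitely many components $C$, one of which is $Z$, and $\mu$ is constant on each. $M$ is a disjoint union of submanifolds $M_C\supset C$, of even codimension $\lambda(C)$, with $M_Z$ open \cite[\S\S3--4]{Kirwan}. Each $M_C$ deformation retracts onto $C$ \cite{Lerman}.
\item[(iii)] For each $C$ there is a class in $H_G^{\lambda(C)}(M)$ which is nonzero on $C$ and vanishes on every other component $C'$ with $|\mu(C')|\le|\mu(C)|$. (It is an extension of the Thom class of $M_C$, and exists because the stratification is equivariantly perfect \cite[\S5]{Kirwan}.) In particular, $\lambda(C)=0$ only for $C=Z$.
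\item[(iv)] The moment map of a circle action is a Morse--Bott function with even indices, whose critical set is the fixed set. It is perfect: the Poincar\'e polynomial of $M$ is the sum of those of the critical components, each shifted by its index \cite[\S5]{Kirwan}.
\item[(v)] If $G$ acts effectively, $\dim M=2\dim G=2d$ and $b_2(M)=1$, then $M$ is symplectomorphic to $\Cc\Pp^d$ with a multiple of the Fubini--Study form \cite{Delzant}.
\end{enumerate}

\subsection{Counting the constraints}\label{sec:ccount}

Fix $R$ and omit it from the notation. The principal bundle $Z\to P$ has a boundary map
\begin{equation}
\partial:\pi_2(P)=\Zz^n\longrightarrow\pi_1(G)\subset\galg .
\end{equation}
Let $Y_j\in\galg$ be the image of the $j$th sphere. Up to sign, the transpose of $\partial$ is the composite
\begin{equation}\label{eq:kappa}
H^2(BG)\longrightarrow H^2_G(M)\longrightarrow H^2_G(Z)=H^2(P)=\Qq^n .
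\end{equation}

The symmetry $g_\sigma$ of Lemma~\ref{lem:transport} normalises $G$, and so acts on each of these groups. It is isotopic to the identity on $M$, so it acts trivially on $H^2(M)$. The kernel of $H^2_G(M)\to H^2(M)$ is the image of $H^2(BG)$. Therefore
\begin{equation}\label{eq:shift}
g_\sigma^*\eta-\eta\in H^2(BG)\qquad\text{for all }\eta\in H^2_G(M).
\end{equation}
(This observation is used for torus manifolds in \cite{Wiemeler,KM}.) On $H^2(P)$, the action of $g_\sigma$ is that of $\sigma$. By (i) and \eqref{eq:shift}, the image of \eqref{eq:kappa} contains $\sigma^*x-x$ for all $x\in\Qq^n$ and all $\sigma$. These vectors span the hyperplane of vectors with coordinate sum zero. Hence $m\ge n-1$.

From now on let $m=n-1$. Then \eqref{eq:kappa} is an isomorphism onto this hyperplane. Equivalently, the $Y_j$ span $\galg$, and the only linear relation between them is $\sum_jY_j=0$. They depend smoothly on $R$, and C$'$) gives
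\begin{equation}\label{eq:Y}
Y_{\sigma(j)}(\sigma R)=Y_j(R).
\end{equation}
In this way one constraint is attached to each particle.

We shall twice use the following consequence. \emph{If a homomorphism $U(1)\to G_R$, or a character of $G_R$, depends continuously on $R$ and is the same at $R$ and $\sigma R$ for all $\sigma$, then it is trivial.} Indeed, its components with respect to the $Y_j(R)$ are rational and continuous, hence constant. By \eqref{eq:Y} it is then an invariant vector in the $(n-1)$-dimensional standard representation of $S_n$, and so is zero.

\subsection{Topology of a minimal model}\label{sec:topology}

Take $|\mu|^2=\sum_j\langle\mu,Y_j\rangle^2$. Conjugation by $g_\sigma$ permutes the $Y_j$ according to $\sigma$, so $g_\sigma$ preserves this function and permutes its critical components.

We claim that no component has $\lambda(C)=2$. Suppose otherwise, and let $\eta\in H^2_G(M)$ be the class given by (iii). It vanishes on $Z$, and therefore so does $g_\sigma^*\eta-\eta$. By \eqref{eq:shift} and the injectivity of \eqref{eq:kappa}, $g_\sigma^*\eta=\eta$. Thus $\eta$ is nonzero on $g_\sigma C$, which is a critical component with the same value of $|\mu|$ as $C$. It follows that $g_\sigma C=C$ for every $\sigma$. Then $\mu(C)$ is invariant under $S_n$, so $\mu(C)=0$ and $C=Z$, a contradiction.

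By (ii), the complement of $M_Z$ is therefore a finite union of submanifolds of codimension at least four. By general position, $\pi_i(Z)\cong\pi_i(M_Z)\cong\pi_i(M)$ for $i\le2$. The homotopy sequence of $Z\to P$ shows that $\pi_1(Z)=\operatorname{coker}\partial$ is finite, and that $\pi_2(Z)=\ker\partial$ is generated by a sphere $\Sigma$ projecting to $(1,\ldots,1)$. In particular $b_2(M)\le1$. On $Z$, the form $\omega$ is pulled back from $P$, and $TM$ is the sum of the pullback of $TP$ and a trivial bundle. Hence
\begin{equation}\label{eq:Sigma}
\pi_2(M)=\Zz\,\Sigma,\qquad\int_\Sigma\omega=nk,\qquad\int_\Sigma c_1(M)=2n .
\end{equation}

We now use rotation invariance. Let $U(1)\subset SU(2)$ be the group of rotations about the vertical axis. It fixes $o\in P$ and commutes with $G_R$, so it acts on the orbit $O_R$ through a homomorphism $U(1)\to G_R$. This homomorphism is continuous in $R$ and unchanged by permutations, so it is trivial. The orbits $O_R$ thus consist of fixed points of $U(1)$. Their union is connected, so they all lie in one component $F$ of the fixed set, which does not depend on $R$.

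At a point of $O_R$, the tangent space to $M$ is isomorphic to $T_oP\oplus\galg\oplus\galg^*$. The circle acts trivially on $\galg\oplus\galg^*$, and rotates the $n$ planes of $T_oP$ in the same sense. Therefore $F$ is a closed symplectic manifold of dimension $2(n-1)$ and, with a suitable choice of sign, the moment map of $U(1)$ has index zero along $F$. Since $b_0(M)=1$ and $b_2(M)\le1\le b_2(F)$, it follows from (iv) that $b_2(F)=1$ and that all other critical components have index at least four. Hence $\pi_i(F)\cong\pi_i(M)$ for $i\le2$.

Each $G_R$ preserves $F$, and acts effectively on it because it acts freely on $O_R$. By (v), $F\cong\Cc\Pp^{n-1}$. In particular $M$ is simply connected. A line in $F$ generates $\pi_2(M)$, and so has area $nk$ by \eqref{eq:Sigma}, while $c_1(F)$ takes the value $n$ on it. Thus $c_1(L|_F)=k\,c_1(F)$ in $H^2(F;\Zz)$. Choosing an almost complex structure on $F$ compatible with $\omega$, we obtain an isomorphism of smooth complex line bundles
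\begin{equation}\label{eq:anticanonical}
L|_F\cong\Bigl(\textstyle\bigwedge^{n-1}_{\Cc}TF\Bigr)^{\otimes k}.
\end{equation}
We fix one such isomorphism, independently of $R$.

\subsection{The exchange sign}\label{sec:sign}

The orbit $O_R$ is Lagrangian in $F$. The vector fields $Y_1(R),\ldots,Y_{n-1}(R)$ are therefore linearly independent over $\Cc$ at each of its points. By \eqref{eq:anticanonical},
\begin{equation}\label{eq:wedge}
\upsilon(R)=\bigl(Y_1(R)\wedge\cdots\wedge Y_{n-1}(R)\bigr)^{\otimes k}
\end{equation}
is a nowhere vanishing section of $L$ over $O_R$. The determinant of the standard representation of $S_n$ is $\sgn$, so \eqref{eq:Y} gives
\begin{equation}\label{eq:upsilon}
\upsilon(\sigma R)=\sgn(\sigma)^k\,\upsilon(R).
\end{equation}

It remains to replace $\upsilon(R)$ by an invariant section. Write $\upsilon(R)=\phi\,\zeta_0$, where $\zeta_0$ is any nonzero $G_R$-invariant section over $O_R$. The homotopy class of $\phi:O_R\to\Cc\setminus\{0\}$ is a character of $G_R$, independent of $\zeta_0$. It is continuous in $R$, and by \eqref{eq:upsilon} it is unchanged by permutations. Hence it is trivial, and $\phi$ has a logarithm. Let
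\begin{equation}
\zeta(R)=\exp\Bigl(\int_{O_R}\log\phi\Bigr)\,\zeta_0,
\end{equation}
where the integral is taken with the invariant probability measure. This is independent of $\zeta_0$ and of the branch of the logarithm, and is smooth in $R$. It changes sign when $\upsilon(R)$ does. Thus $\zeta(\sigma R)=\sgn(\sigma)^k\zeta(R)$, which by \eqref{eq:zeta} proves Theorem~\ref{thm:classical}.\qed

\subsection{The group $SU(2n)$}\label{sec:unique}

Call a classical model \emph{K\"ahler} if $\omega$ is a K\"ahler form, the groups $G_R$ and $SU(2)$ act holomorphically, and the maps $\pi_R$ are holomorphic. By the theorem of Guillemin and Sternberg \cite{GS}, $Z_R/G_R$ is then the algebraic quotient of $(M,L)$ by $G_R$, and $E_R$ is the $G_R$-invariant subspace of the fixed space $H^0(M,L)$.

\begin{theorem}\label{thm:unique}
In a K\"ahler model with $m=n-1$, there is a biholomorphism $M\cong\Pp(\Cc^n\otimes\Cc^2)$ under which $L=\mathcal O(2ns)$ and $SU(2)$ acts on the factor $\Cc^2$. There are mutually orthogonal lines $\ell_1(R),\ldots,\ell_n(R)$ in $\Cc^n$, depending smoothly on $R$, with
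\begin{equation}\label{eq:flag}
\ell_{\sigma(j)}(\sigma R)=\ell_j(R),
\end{equation}
such that $E_R$ consists of the polynomials which have degree $2s$ in each of the components $z_j\in\ell_j(R)\otimes\Cc^2$.
\end{theorem}

Thus $H^0(M,L)$ is a completely symmetric representation of $SU(2n)$, and $E$ is the bundle of BR associated with the equivariant map \eqref{eq:flag}.

\begin{proof}
As $M$ is simply connected, \eqref{eq:Sigma} shows that $H^2(M;\Zz)$ has a generator $x$ with $[\omega]=nk\,x$ and $c_1(M)=2n\,x$. This generator is the class of an ample line bundle, and $M$ has complex dimension $2n-1$. By the theorem of Kobayashi and Ochiai \cite{KO}, a compact complex manifold of dimension $d$ whose first Chern class is $d+1$ times that of an ample line bundle is $\Cc\Pp^d$. So $M=\Pp(W)$ with $\dim W=2n$, and $L=\mathcal O(nk)$. The holomorphic isometries of $M$ form a compact group, and we choose an inner product on $W$ for which they are projective unitary transformations.

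The action of $SU(2)$ lifts to $W$. The fixed component $F$ comes from an $n$-dimensional weight space of $U(1)$. The normal directions to $F$ are those of $T_oP$, and each is rotated as a classical spin is. So the remaining $n$ weights of $W$ are equal, and differ from the first by one unit of spin. Hence $W=\Cc^n\otimes\Cc^2$.

Since $SU(2)$ has no nontrivial characters, a projective transformation commuting with it acts on the factor $\Cc^n$ alone. Thus $G_R\subset PU(n)$. Having dimension $n-1$, it is a maximal torus, and is diagonal with respect to $n$ orthogonal lines $\ell_j$. Its action on $L$ is specified by integers $k_1,\ldots,k_n$ with sum $nk$, the invariant sections being the polynomials of degree $k_j$ in the $j$th component. Because $Z_R$ is nonempty and the action on it is free, every $k_j$ is positive. The quotient is then $\prod_j\Pp(\ell_j\otimes\Cc^2)$, with line bundle $\mathcal O(k_1,\ldots,k_n)$.

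The map $\pi_R$ is holomorphic and commutes with $SU(2)$, so it simply matches these factors with those of $P$. Comparing areas gives $k_j=k$. This matching labels the lines smoothly, and \eqref{eq:flag} follows from $\pi_{\sigma R}=\sigma\pi_R$.
\end{proof}

\section{Examples}\label{sec:examples}

\paragraph{The construction of BR.} Smooth families of orthogonal lines satisfying \eqref{eq:flag} exist for every $n$ \cite{Atiyah}. Let $V_k$ be the space of polynomials of degree $nk$ on $\Cc^n\otimes\Cc^2$, and let $G_R$ be given by the elements of $SU(n)$ which preserve each $\ell_j(R)$. If $v_j\in\ell_j(R)$ are unit vectors, set
\begin{equation}
(\iota_Rb)(X)=b(v_1^\dagger X,\ldots,v_n^\dagger X),\qquad X\in\Cc^n\otimes\Cc^2.
\end{equation}
This is a quantum model with $m=n-1$. The corresponding classical model has $M=\Cc\Pp^{2n-1}$ and $L=\mathcal O(nk)$. So the bounds in Theorems~\ref{thm:quantum} and~\ref{thm:classical} are attained. The transported basis is obtained by requiring $\det(v_1,\ldots,v_n)=1$.

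\paragraph{Further constraints.} Replace $V_k$ by its tensor product with the polynomials of degree $nk$ in a vector $y\in\Cc^n$, on which $SU(2)$ acts trivially. Let a second copy of $G_R$ act on $y$. The invariants in the new factor are the multiples of $\prod_j(v_j^\dagger y)^k$, and with $\det(v_1,\ldots,v_n)=1$ this polynomial acquires the sign $\sgn(\sigma)^k$ under permutations. The new model satisfies A)--D) with $m=2(n-1)$, and describes bosons for every spin. Its classical counterpart is $\Cc\Pp^{2n-1}\times\Cc\Pp^{n-1}$. For two particles, therefore, one additional constraint is enough to destroy the relation (compare the alternative constructions in \cite{BR2}).

\paragraph{Weaker rotation invariance.} Let $n=2$, let $\rvec$ be the unit vector along $\rvec_1-\rvec_2$, and let $\Pi_\rvec$ be the projection of $\Cc^2$ onto spin up along $\rvec$. The maps
\begin{equation}
i_\rvec:\Cc^2\to\Cc^2\oplus\Cc^2,\qquad i_\rvec z=(\Pi_\rvec z,\,\Pi_{-\rvec}z)
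\end{equation}
are isometries, and $i_\rvec$ and $i_{-\rvec}$ have orthogonal ranges. Let $V_k$ be the polynomials of degree $2k$ on $\Cc^4$, and let the single constraint multiply these two ranges by opposite phases. Then $(\iota_\rvec b)(X)=b(i_\rvec^\dagger X,i_{-\rvec}^\dagger X)$ satisfies $\iota_{-\rvec}\,\tau=\iota_\rvec$, where $\tau$ is the transposition. We obtain bosons for every spin. This model satisfies A)--C), or A$'$)--C$'$) with $M=\Cc\Pp^3$, and is covariant when positions and spins are rotated together. Only the invariance under rotation of the spins alone is missing.

\paragraph{Weaker completeness.} Again let $n=2$, and let $V_k$ be the polynomials of degree $2k$ in two spinors $y$ and $z$. Let $SU(2)$ act on $z$ alone, and let the constraint rotate $y$ about $\rvec$. The quadratic form $Q_\rvec(y)$ left invariant by these rotations can be taken to be linear in $\rvec$. The invariant states are
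\begin{equation}
E_R=\bigoplus_{l=0}^{k}\;Q_\rvec(y)^{k-l}\,\{\text{polynomials of degree $2l$ in $z$}\}.
\end{equation}
As a representation of $SU(2)$ this is isomorphic to $B_k$. Under $\rvec\mapsto-\rvec$, the basis states of spin $l$ acquire the sign $(-1)^{k-l}$, which is also the action of the transposition on $B_k$. Once more we obtain bosons for every spin. Here the invariant algebra is that of a singular quadric cone rather than of $P$. It is therefore not enough, in C), that the constraints leave the right states for each spin separately; the states must also compose as spins do.

\section{Discussion}\label{sec:discussion}

We have shown that, among descriptions of $n$ identical spins by single-valued and rotationally invariant constraints, those with the fewest constraints obey the spin-statistics relation. The postulates refer neither to an exchange sign nor to the parity of $2s$, and the examples show that the conclusion can fail when they are relaxed.

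The two proofs give different accounts of the sign. In the quantum one, an exchange is a rotation through $\pi$ in an auxiliary $SU(2)$. The integrality of its angular momentum, for all spins at once, forces it to leave the singlet state of the pair unchanged. In the classical one, the state with all spins up is, by \eqref{eq:wedge}, essentially the $2s$th power of a volume element on the torus generated by the constraints. An exchange of two particles reverses the orientation of this torus.

Theorem~\ref{thm:unique} accounts for the features of the construction of BR which were left unexplained in \cite{HR}. The group $SU(2n)$ arises from the automorphisms of the minimal K\"ahler phase space, the completely symmetric representation is the quantisation of that space, and the equivariant map to the flag manifold records the dependence of the constraints on position. Apart from the completely symmetric representations and their duals, the nontrivial irreducible representations of $SU(2n)$ quantise coadjoint orbits of dimension greater than $4n-2$. After $n-1$ constraints have been imposed, such an orbit retains more degrees of freedom than $n$ spins possess.

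The scope of these results should be kept in view. Minimality is an assumption of simplicity, and is not a consequence of ordinary quantum mechanics, in which the wrong statistics remains consistent. Parastatistics is excluded by the completeness postulate, which allows only one copy of the spin space. We have also taken spin to be the only internal degree of freedom that is transported. The same argument would assign a sign to any other $SU(2)$ multiplet transported in this way, so states distinguished by other quantum numbers have here to be regarded as different species. Whether a principle of economy can single out spin in the presence of internal symmetries is a question we leave open.

\begin{thebibliography}{99}

\bibitem{BR} M.V.~Berry and J.M.~Robbins, Indistinguishability for quantum particles: spin, statistics and the geometric phase, \emph{Proc. R. Soc. Lond.} A \textbf{453} (1997), 1771--1790.

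\bibitem{Atiyah} M.F.~Atiyah, The geometry of classical particles, \emph{Surveys in Differential Geometry} \textbf{7} (2000), 1--15.

\bibitem{BR2} M.V.~Berry and J.M.~Robbins, Quantum indistinguishability: alternative constructions of the transported basis, \emph{J. Phys.} A \textbf{33} (2000), L207--L214.

\bibitem{HR} J.M.~Harrison and J.M.~Robbins, Quantum indistinguishability from general representations of $SU(2n)$, \emph{J. Math. Phys.} \textbf{45} (2004), 1332--1358; arXiv:math-ph/0302037.

\bibitem{PPRS} N.A.~Papadopoulos, M.~Paschke, A.F.~Reyes-Lega and F.~Scheck, The spin-statistics relation in nonrelativistic quantum mechanics and projective modules, arXiv:quant-ph/0608125.

\bibitem{Reyes} A.F.~Reyes-Lega, On the geometry of quantum indistinguishability, arXiv:1112.6300.

\bibitem{FR} D.~Finkelstein and J.~Rubinstein, Connection between spin, statistics, and kinks, \emph{J. Math. Phys.} \textbf{9} (1968), 1762--1779.

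\bibitem{Bal} A.P.~Balachandran, A.~Daughton, Z.-C.~Gu, G.~Marmo, R.D.~Sorkin and A.M.~Srivastava, A topological spin-statistics theorem or a use of the antiparticle, \emph{Mod. Phys. Lett.} A \textbf{5} (1990), 1575--1585.

\bibitem{DS} I.~Duck and E.C.G.~Sudarshan, \emph{Pauli and the Spin-Statistics Theorem}, World Scientific, 1997.

\bibitem{Ana} C.~Anastopoulos, Spin-statistics theorem and geometric quantisation, arXiv:quant-ph/0110169.

\bibitem{Mont} R.~Montgomery, The connection whose holonomy is the classical adiabatic angles of Hannay and Berry and its generalization to the non-integrable case, \emph{Commun. Math. Phys.} \textbf{120} (1988), 269--294.

\bibitem{Hum} J.E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Kirwan} F.C.~Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton University Press, 1984.

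\bibitem{Lerman} E.~Lerman, Gradient flow of the norm squared of a moment map, \emph{Enseign. Math.} \textbf{51} (2005), 117--127; arXiv:math/0410568.

\bibitem{Delzant} T.~Delzant, Hamiltoniens p\'eriodiques et images convexes de l'application moment, \emph{Bull. Soc. Math. France} \textbf{116} (1988), 315--339.

\bibitem{Wiemeler} M.~Wiemeler, Torus manifolds with non-abelian symmetries, arXiv:0911.4936.

\bibitem{KM} S.~Kuroki and M.~Masuda, Root systems and symmetries of torus manifolds, arXiv:1503.05264.

\bibitem{GS} V.~Guillemin and S.~Sternberg, Geometric quantization and multiplicities of group representations, \emph{Invent. Math.} \textbf{67} (1982), 515--538.

\bibitem{KO} S.~Kobayashi and T.~Ochiai, Characterizations of complex projective spaces and hyperquadrics, \emph{J. Math. Kyoto Univ.} \textbf{13} (1973), 31--47.

\end{thebibliography}

\end{document}
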